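\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Plate theories from fractional and peridynamic energies\\ on thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive nonlinear plate theories by $\Gamma$-convergence from pair-interaction energies on a three-dimensional plate of thickness $\e$. The energies are frame-indifferent counterparts of the Gagliardo seminorm of order $s$, with interactions cut off at a horizon $r$, and contain no constraint on the orientation. For $s<\frac12$, which includes the standard model of bond-based peridynamics, Kirchhoff's bending theory is obtained if and only if $\e^2\ll r\ll\sqrt\e$. We also find the exact range of horizons for $s\ge\frac12$. Without a cut-off, Kirchhoff's theory does not arise at any scaling. In that case, for $0<s<\frac12$ we compute the $\Gamma$-limit at every scaling from the membrane one downwards, and obtain a hierarchy of \emph{nonlocal} plate theories, in which the bending energy has order $s+\frac32$. For $s\ge\frac12$ we obtain the \emph{local} von K\'arm\'an hierarchy, with Poisson ratio $1/(2+2s)$, and the scaling at which a nonlocal term enters it.

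{\bf Keywords:} dimension reduction, plate theories, peridynamics, fractional Sobolev spaces, geometric rigidity, $\Gamma$-convergence.

{\bf MSC codes:} 49J45, 74K20, 74A70, 74B20, 46E35
\end{abstract}

\section{Introduction}
Thin elastic bodies are described in practice by two-dimensional theories, and one would like to know which of these follow from a three-dimensional model. For local energies on a plate
$$
\Omega_\e=\omega\times\Big(-\frac\e2,\frac\e2\Big)\subset\R^3
$$
this has been decided by $\Gamma$-convergence. Le Dret and Raoult \cite{LDR} obtained the membrane theory. Friesecke, James and M\"uller \cite{FJM02,FJM06} obtained the theories that account for bending: that of Kirchhoff, that of von K\'arm\'an, and their linearizations. Their work rests on a rigidity estimate for gradients close to $SO(3)$.

For nonlocal energies only the first level of this hierarchy has been reached. Braides, Pinamonti and Solci \cite{BPS} computed the thin-film limits of the squared Gagliardo seminorm of $H^s$. They found a nonlocal limit for $s<1/2$ and a local one for $s\ge1/2$, and pointed to lower-dimensional theories of elasticity as a further direction. Membrane limits are known for convolution-type energies \cite{AT} and for energies depending on nonlocal gradients \cite{EMS}. On a fixed domain, rigidity estimates for pair interactions have recently been proved by Scott \cite{Scott} and by Harutyunyan and Mikayelyan \cite{HM}. Scott uses them to justify linearized peridynamics, and names dimension reduction as an expected application. Peridynamic plates have been modelled directly or by formal expansions (see e.g.~\cite{OF,TS}). Rigorous bending theories exist for lattice energies that penalize changes of orientation \cite{Schmidt,BS}. We know of no derivation of a bending theory by $\Gamma$-convergence from a nonlinear nonlocal continuum energy.

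In this paper we carry out such a derivation for
\begin{equation}\label{E}
E_\e(u)=\iint_{\{(x,y)\in\Omega_\e\times\Omega_\e:\ |x-y|<r\}}\Phi\Big(\frac{|u(y)-u(x)|}{|y-x|}-1\Big)\frac{dx\,dy}{|y-x|^{1+2s}},
\qquad u\colon\Omega_\e\to\R^3.
\end{equation}
Here $s\in[-1,1)$, the horizon $r=r_\e$ may depend on $\e$, and $\Phi$ behaves like the model potential $\Phi(e)=e^2$. For this potential, with $s>0$ and no cut-off, \eqref{E} is the squared Gagliardo seminorm with $|u(y)-u(x)|$ replaced by the change of length $|u(y)-u(x)|-|y-x|$. For $s=-1$ it is the elastic energy of the prototype material of bond-based peridynamics \cite{Silling,SA}.

Two features separate \eqref{E} from a local elastic energy. First, it does not distinguish rotations from reflections, so that folding is cheap when $r$ is small. In fact, the limit as $r\to0$ on a fixed domain offers no resistance to compression \cite{MS24}, and the results of \cite{FJM02,FJM06} do not apply to it. Second, long bonds are shortened when the plate is bent, even if its mid-surface is not stretched. Our first result shows that these are the only obstructions to Kirchhoff's theory.

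\medskip
\noindent{\bf Kirchhoff's theory (Theorems \ref{kirchhoff} and \ref{sharp}).}
{\em Let $r/\e$ have a limit in $[0,+\infty]$. Some multiple of $E_\e$ $\Gamma$-converges to a Kirchhoff bending energy on isometric immersions if and only if
\begin{equation}\label{window}
\e^2\ll r\ll r^*_\e,\qquad\hbox{where}\quad
r^*_\e=\begin{cases}\e^{1/2}&\hbox{if }s<1/2,\\ \e^{1/2}|\log\e|^{1/4}&\hbox{if }s=1/2,\\ \e^{\frac{3-2s}{5-2s}}&\hbox{if }s>1/2.\end{cases}
\end{equation}}

The bending moduli are given by a one-dimensional cell problem, which we solve when $r\ll\e$ or $r\gg\e$. The von K\'arm\'an and linear theories hold in the wider range $c\e^2\le r\ll1$ (Theorem \ref{vK}). The fractional energy without cut-off violates \eqref{window}, and has a hierarchy of its own.

\medskip
\noindent{\bf The fractional hierarchy (Theorems \ref{vK}, \ref{membrane} and \ref{nonlocal}).}
{\em Without cut-off, the $\Gamma$-limit of $\e^{-\beta}E_\e$ is as follows.}
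\begin{center}
\begin{tabular}{lll}
\hline
$0<s<\frac12$ & $\beta=2$ & nonlocal membrane theory\\
 & $2<\beta<6$ & nonlocal F\"oppl theory\\
 & $\beta=6$ & nonlocal von K\'arm\'an theory\\
 & $\beta>6$ & nonlocal linear theory\\
\hline
$\frac12<s<1$ & $\beta=8-4s$ & linearized Kirchhoff theory plus a nonlocal term\\
 & $8-4s<\beta<7-2s$ & linearized Kirchhoff theory\\
 & $\beta=7-2s$ & von K\'arm\'an theory\\
 & $\beta>7-2s$ & linear theory\\
\hline
\end{tabular}
\end{center}
{\em The second list also holds for $s=1/2$, with $\e^{8-4s}$ and $\e^{7-2s}$ replaced by $\e^6|\log\e|^2$ and $\e^6|\log\e|$.}

\medskip
For example, in terms of the in-plane displacement $w$ and the deflection $v$, the nonlocal von K\'arm\'an energy is
$$
\int_\omega\int_\omega\frac{\big((w(y)-w(x))\cdot(y-x)+\frac12|v(y)-v(x)|^2\big)^2+\frac16\big(v(y)-v(x)-\nabla v(x)\cdot(y-x)\big)^2}{|y-x|^{5+2s}}\,dx\,dy,
$$
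with domain $H^{s+\frac12}\times H^{s+\frac32}$. The local theories in the second list have Poisson ratio $1/(2+2s)$. This runs through all the values between $1/4$ and $1/3$, which are those of bond-based materials in three and in two dimensions \cite{TrS}.

All the $\Gamma$-limits come with compactness results. The proofs start from a rigidity estimate on flat cells of arbitrary aspect ratio, in which the constant for the in-plane displacement does not depend on the thickness. With it we identify the limit strain of the bonds of a given length, by one argument for all the relevant lengths not smaller than $\e$. The passage from local rigid motions to a limit surface follows the scheme of \cite{FJM02,FJM06}, and the division into three regimes of $s$ is that of \cite{BPS}.

\medskip
The plan of the paper is the following. Section 2 fixes the notation and defines the limit moduli. Section 3 contains the rigidity estimates. In Section 4 we prove lower and upper bounds common to all the local theories, which are then derived in Section 5. Section 6 treats the nonlocal theories. Two computations are left to the Appendix.

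\section{Notation and preliminaries}
The set $\omega\subset\R^2$ is bounded, open and connected, and its boundary is Lipschitz and piecewise $C^1$. We set $I=(-\frac12,\frac12)$ and $\Omega=\omega\times I$, and write $x=(x',x_3)$ and $u=(u',u_3)$. A function on $\Omega_\e$ is also regarded as a function of $(x',t)\in\Omega$ through $x_3=\e t$, but gradients always refer to the original variables. A bar denotes the average over $t\in I$. The map $\iota(x')=(x',0)$ is identified with its matrix, and $O(3,2)$ is the set of $3\times2$ matrices with orthonormal columns. \emph{Rigid motions} are allowed to reverse the orientation.

We write $\|f\|_p$ for the $L^p$ norm and $\|f\|_Z=(\fint_Z|f|^2)^{1/2}$ for the quadratic mean over a set $Z$. The parameter $\e$ runs through a sequence tending to $0$, and is often dropped from the notation. The relation $a_\e\ll b_\e$ means that $a_\e/b_\e\to0$, and $a_\e\simeq b_\e$ that this ratio lies between two positive constants.

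\subsection{The energies}
The potential $\Phi\colon[-1,+\infty)\to\R$ is continuous, and satisfies
$$
c\,e^2\le\Phi(e)\le Ce^2,\qquad \lim_{e\to0}\frac{\Phi(e)}{e^2}=1
$$
with $c>0$. The exponent $s\in[-1,1)$ is fixed. We suppose that $0<r\le r_\infty:=1+\diam\omega$ and that $r/\e\to\ell\in[0,+\infty]$. If $r=r_\infty$ we say that there is \emph{no cut-off}. The energy \eqref{E} is defined on $L^2(\Omega_\e;\R^3)$.

A \emph{bond} is a pair of points of $\Omega_\e$, for which we always use the notation
$$
x=(x',\e t),\qquad y=(y',\e\tau),\qquad h=y'-x',\qquad z=y-x,\qquad n=\frac z{|z|}.
$$
We write $\Delta f=f(y)-f(x)$, also when $f$ depends only on the planar variable, and set
$$
d_u=|\Delta u|-|z|,\qquad e_u=\frac{d_u}{|z|},\qquad D_u=\frac12\big(|\Delta u|^2-|z|^2\big).
$$
These quantities are related by
\begin{equation}\label{eD}
\frac{D_u}{|z|^2}=e_u+\frac12e_u^2,\qquad |e_u|\le2\frac{|D_u|}{|z|^2}.
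\end{equation}
Let $P_\e$ be the probability measure on $\R^2\times I\times I$ given by
$$
dP_\e=\frac1{\Lambda_\e}\,{\bf 1}_{\{|z|<r\}}\,|z|^{-1-2s}\,dh\,dt\,d\tau,
$$
where $\Lambda_\e$ is the normalizing constant. Let ${\bf P}_\e$ be the restriction of $dx'\otimes P_\e$ to $\{x',x'+h\in\omega\}$. We work with
$$
F_\e(u)=\frac{E_\e(u)}{\e^2\Lambda_\e}=\int\Phi(e_u)\,d{\bf P}_\e.
$$
Polar coordinates give $\Lambda_\e\simeq r^{2-2s}/\e$ if $\ell<\infty$. If $\ell=\infty$, then $\Lambda_\e$ is asymptotic to
\begin{equation}\label{Lambda}
\frac{2\pi r^{1-2s}}{1-2s}\ \hbox{ if }s<\tfrac12,\qquad 2\pi\log\frac r\e\ \hbox{ if }s=\tfrac12,\qquad\frac{2\pi\e^{1-2s}}{(2s-1)(1-s)(3-2s)}\ \hbox{ if }s>\tfrac12 .
\end{equation}
Thus, without cut-off, $\e^2\Lambda_\e$ is of the order of the dimension-reduction scaling of \cite{BPS}.

\subsection{Dimension-reduction convergence}
\begin{definition}[Convergence of deformations]\label{conv1}
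We write $u_\e\to m$ if $m\in L^2(\omega;\R^3)$ and $\|u_\e-m\|_{L^2(\Omega)}\to0$.
\end{definition}

For small deflections we fix an amplitude $\delta=\delta_\e\to0$, and set
$$
\mu=\delta\max\{\delta,\e\},\qquad a=\lim_{\e\to0}\frac{\delta^2}\mu,\qquad b=\lim_{\e\to0}\frac{\e\delta}\mu,
$$
assuming that the limits exist. Note that $\max\{a,b\}=1$ and $\mu\ll\delta$.

\begin{definition}[Convergence of displacements]\label{conv2}
Let $u_\e={\rm id}+(\mu W_\e,\delta V_\e)$, with $W_\e$ valued in $\R^2$. We write $u_\e\to(w,v)$ if $\overline W_\e\weak w$ weakly in $L^2(\omega;\R^2)$ and $\overline V_\e\to v$ strongly in $L^2(\omega)$.
\end{definition}

In this notation we have the identity
\begin{equation}\label{Dexact}
\frac{D_{u_\e}}\mu=\Delta W_\e\cdot h+\frac{\delta^2}{2\mu}|\Delta V_\e|^2+\frac{\e\delta}\mu(\tau-t)\Delta V_\e+\frac\mu2|\Delta W_\e|^2 .
\end{equation}
It leads us to define $N=\Delta w\cdot h+\frac a2|\Delta v|^2$ and
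\begin{equation}\label{Nab}
\mathcal N_{a,b}(w,v)=\int_\omega\int_\omega\frac{N^2+\frac{b^2}6\big(\Delta v-\nabla v(x')\cdot h\big)^2}{|h|^{5+2s}}\,dx'dy',
\end{equation}
with the value $+\infty$ if $b>0$ and $v\notin H^1(\omega)$. We understand $\Gamma$-limits in the sequential sense. All our recovery sequences converge strongly, so that diagonal arguments are allowed.

\subsection{The limit moduli}
The distribution of $(t,\tau,n)$ under $P_\e$ converges weakly to a probability measure $P$ on $\overline I\times\overline I\times S^2$. There are three cases.

\smallskip
(a) \emph{Short bonds:} $\ell=0$. Then $t=\tau$, and $(t,n)$ is uniformly distributed on $I\times S^2$.

(b) \emph{Bonds of order $\e$:} either $0<\ell<\infty$, or $\ell=\infty$ and $s>1/2$. With $\hat z=(\xi,\tau-t)$ and $n=\hat z/|\hat z|$, the measure $P$ is the normalized image of ${\bf 1}_{\{|\hat z|<\ell\}}|\hat z|^{-1-2s}d\xi\,dt\,d\tau$.

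(c) \emph{Long bonds:} $\ell=\infty$ and $s\le1/2$. Then $n_3=0$, and $(t,\tau,n')$ is uniformly distributed on $I\times I\times S^1$.

\smallskip
For symmetric $2\times2$ matrices $A$ and $B$ we set $M=A+\frac{t+\tau}2B$ and
$$
J(A,B,\phi)=\int\Big(Mn'\cdot n'+\frac{\phi(\tau)-\phi(t)}{\tau-t}\,n_3^2\Big)^2dP,\qquad
Q(A,B)=\inf_{\phi\in C^\infty(\overline I)}J(A,B,\phi),
$$
where the quotient stands for $\phi'(t)$ if $t=\tau$. The following properties are proved in the Appendix.

\begin{proposition}[Properties of $Q$]\label{propQ}
The function $Q$ is a positive definite quadratic form, and $Q(A,B)=Q(A,0)+Q(0,B)$. For matrix fields $A,B\in L^2(\omega)$,
\begin{equation}\label{infJ}
\inf_{\phi\in C^\infty(\overline\Omega)}\int_\omega J(A,B,\phi(x',\cdot))\,dx'=\int_\omega Q(A,B)\,dx'.
\end{equation}
If $\ell=0$ let $\hat s=1$, and if $\ell=\infty$ let $\hat s=\max\{s,\frac12\}$. In both cases
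\begin{equation}\label{explicit}
Q(A,B)=q_{\hat s}(A)+\frac{q_{\hat s}(B)}{2(4-2\hat s)(5-2\hat s)},\qquad
q_{\hat s}(A)=\frac2{(2\hat s+1)(2\hat s+3)}\Big(|A|^2+\frac{(\tr A)^2}{2\hat s+1}\Big).
\end{equation}
\end{proposition}

The form $q_{\hat s}$ is the plane-stress energy of an isotropic material with Poisson ratio $1/(2+2\hat s)$.

\subsection{Known results}
Besides the classical Korn inequalities in $L^p$, we use the following three theorems.

\smallskip
(R1) \emph{Geometric rigidity} (\cite{FJM02}; see \cite{CS,CZ} for this version). Let $1<p<\infty$ and let $Z\subset\R^3$ be a bounded Lipschitz domain. For all $u\in W^{1,p}(Z;\R^3)$ there is $R\in SO(3)$ with $\|\nabla u-R\|_p\le C\|\dist(\nabla u,SO(3))\|_p$. The constant is invariant under dilations and is uniform on uniformly Lipschitz families of domains.

(R2) \emph{Density of smooth isometries} (\cite{Hornung}, after \cite{Pakzad}). The maps of class $C^\infty(\overline\omega)$ are dense, in the $H^2$ norm, in the set $H^2_{\rm iso}(\omega)=\{m\in H^2(\omega;\R^3):\nabla m\in O(3,2)\hbox{ a.e.}\}$.

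(R3) \emph{Fractional Korn inequality} (\cite{HM}; see also \cite{ADDLO,MS26}). Let $0<s<1/2$. If $f\in L^2(\omega;\R^2)$ and $\int_\omega\int_\omega(\Delta f\cdot h)^2|h|^{-5-2s}dx'dy'<\infty$, then $f\in H^{s+\frac12}(\omega;\R^2)$.

\section{Rigidity on thin cells}

\subsection{An anisotropic estimate}
On a cube, a map that almost preserves distances is close to a rigid motion \cite{Kohn,Scott,HM}. On a flat cell the estimate degenerates, but only in the normal direction. We prove this by the double centring used in multidimensional scaling. In that context, bounds depending on the width of the configuration are given in \cite{AJP}. What we need in addition is the separate bound on $w$.

\begin{lemma}[Rigidity on a flat cell]\label{rigid}
Let $Z=U\times I_0$, where $U\subset\R^2$ satisfies $\diam U\le L\rho$ and $|U|\ge\rho^2/L$, and $I_0$ is an interval with $0<|I_0|\le L\rho$. For $u\in L^2(Z;\R^3)$ set
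$$
\eta=\frac1\rho\|d_u\|_{Z\times Z},\qquad\theta=\eta+\min\Big\{\sqrt\eta,\frac{\rho\,\eta}{|I_0|}\Big\}.
$$
Then there is a rigid motion $T$ such that $T\circ u={\rm id}+(w,v)$, with $w$ valued in $\R^2$ and
$$
\|w\|_Z\le C\rho\,\eta,\qquad\|v\|_Z\le C\rho\,\theta.
$$
The constant $C$ depends only on $L$.
\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and that the barycentre of $Z$ is the origin. Choose $y_0\in Z$ with $\|d_u(\cdot,y_0)\|_Z\le\eta$. Projecting the values of $u$ onto the ball with centre $u(y_0)$ and radius $\diam Z$ changes $u$ by at most $\eta$, and $d_u$ by at most $2\eta$, in quadratic mean. After a translation we may therefore assume that $u$ has mean zero, that $|u|\le C$, and that $\|D_u\|_{Z\times Z}\le C\eta$. The claim is then obvious unless $\eta$ is small.

Subtracting from $-D_u$ its mean in $x$, and then its mean in $y$, we obtain
$$
\mathcal G(x,y)=u(x)\cdot u(y)-x\cdot y.
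$$
Hence $\|\mathcal G\|_{Z\times Z}\le C\eta$. The matrix $\Sigma=\fint_Zy'\otimes y'dy$ is bounded from below by a positive constant depending on $L$. Let $X=\fint_Zu(y)\otimes\Sigma^{-1}y'dy\in\R^{3\times2}$. Averaging $\mathcal G$ against $\Sigma^{-1}y'$, and then against $\Sigma^{-1}x'$, we get
$$
\|X^Tu-x'\|_Z\le C\eta,\qquad|X^TX-{\rm Id}|\le C\eta.
$$
So $\dist(X,O(3,2))\le C\eta$, and after an orthogonal transformation we have $\|u'-x'\|_Z\le C\eta$.

It follows that $\|u_3(x)u_3(y)-x_3y_3\|_{Z\times Z}\le C\eta$. With $f_\pm=u_3\pm x_3$, this function equals $\frac12(f_+\otimes f_-+f_-\otimes f_+)$, whose squared norm is at least $\frac12\|f_+\|_Z^2\|f_-\|_Z^2$. Changing the sign of $u_3$ if necessary, we have $\|f_+\|_Z\ge\|f_-\|_Z$, and then also $\|f_+\|_Z\ge\|x_3\|_Z=|I_0|/\sqrt{12}$. These two inequalities give the two bounds on $v=f_-$.
\end{proof}

\subsection{The mid-surface at a given scale}\label{midsec}
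We use a standard smoothing operator. Let $O=\omega$ and $\rho\le r_\infty$, or $O=\Omega_\e$ and $\rho\le C\e$. Let $S_i$ be the squares (or cubes) of a grid of side $\rho$ that meet $O$, and let $kS_i$ be their concentric dilations. Note that $|O\cap3S_i|\ge c|S_i|$. Let $\Pi_i$ be the orthogonal projection of $L^2(O\cap3S_i)$ onto affine functions. Let $\chi_i\in C^\infty_c(2S_i)$ satisfy $\sum_i\chi_i=1$ on $O$ and $|\nabla^k\chi_i|\le C\rho^{-k}$ for $k\le2$. The operator $\mathcal S_\rho f=\sum_i\chi_i\Pi_if$ fixes affine functions, and
\begin{equation}\label{smooth}
\sup_{O\cap3S_i}|\nabla^k\mathcal S_\rho f|\le C\rho^{-k}\|f\|_{O\cap7S_i},\qquad k=0,1,2.
\end{equation}
Applied componentwise, it commutes with rigid motions of the target.

Given $u\in L^2(\Omega_\e;\R^3)$ and $\e\le\rho\le r_\infty$, the \emph{mid-surface at scale $\rho$} is $m=\mathcal S_\rho\bar u$. We apply Lemma \ref{rigid} on $Z_i=(\omega\cap7S_i)\times\e I$, and obtain $\eta_i,\theta_i,T_i,w_i,v_i$. We set $R_i=\nabla T_i$, and define on $\R^2$ the functions
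$$
\eta^\rho=\sum_i\eta_i{\bf 1}_{S_i},\qquad\theta^\rho=\sum_i\theta_i{\bf 1}_{S_i}\le\frac{2\rho}\e\eta^\rho .
$$
Over $\omega\cap3S_i$ we have
\begin{equation}\label{frame}
T_i\circ m=\iota+(\mathcal S_\rho\bar w_i,\mathcal S_\rho\bar v_i),\qquad
R_i(u-m)=\big(w_i-\mathcal S_\rho\bar w_i,\ x_3+v_i-\mathcal S_\rho\bar v_i\big).
\end{equation}
By \eqref{smooth}, the first two rows of $R_i\nabla m-\iota$ are $O(\eta_i)$ and the third is $O(\theta_i)$. Since $\theta_i^2\le2\eta_i+2\eta_i^2$, we deduce that on $\omega$
\begin{equation}\label{mid}
\dist(\nabla m,O(3,2))\le C\eta^\rho,\qquad|\nabla^2m|\le C\frac{\theta^\rho}\rho\le C\frac{\eta^\rho}\e,
\end{equation}
and that
\begin{equation}\label{mid2}
\|\bar u-m\|_{L^2(\omega)}\le C\rho\|\theta^\rho\|_2,\qquad\|u-m\|_{L^2(\Omega)}\le C\big(\rho\|\theta^\rho\|_2+\e\big).
\end{equation}
If $20\rho\le r$, all the bonds of $Z_i$ contribute to the energy. Since the sets $Z_i$ have bounded overlap and $3+2s>0$, in this case
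\begin{equation}\label{etaE}
\|\eta^\rho\|_2^2\le\frac C{\rho^4\e^2}\iint_{\{|z|<20\rho\}}d_u^2\,dx\,dy\le C\rho^{2s-1}\Lambda_\e F_\e(u).
\end{equation}

\subsection{Horizons not larger than the thickness}
If $\ell<\infty$ we need a substitute for \eqref{etaE}. We first show that the energy controls a two-well energy with a second-gradient term. We then combine the isoperimetric inequality with (R1), an idea taken from the theory of singularly perturbed multi-well energies \cite{ADLP,DF,Tolotti}.

Consider the planar grid of side $\e$. Since $\omega$ is Lipschitz, there are cylinders $Z_i^*$ with $Z_i\subset Z_i^*\subset\Omega_\e$ such that the sets $\e^{-1}Z_i^*$ are uniformly Lipschitz domains of bounded diameter.

\begin{lemma}[Rigidity for short horizons]\label{short}
Let $\ell<\infty$ and $u\in L^2(\Omega_\e;\R^3)$. Let $\hat u=\mathcal S_{r/20}u$, the smoothing being performed in $\Omega_\e$, and set
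$$
f=\dist(\nabla\hat u,O(3))+r|\nabla^2\hat u|+\frac1r|u-\hat u|,\qquad\beta_i=\|f\|_{Z_i^*}.
$$
Then $\sum_i\e^2\beta_i^2\le C\|f\|^2_{L^2(\Omega)}\le CF_\e(u)$. Moreover, there are $\hat R_i\in O(3)$ such that, with $\eta_i$ computed at scale $\e$,
\begin{equation}\label{twowell}
\eta_i+\Big(\fint_{Z_i^*}|\nabla\hat u-\hat R_i|^{3/2}dx\Big)^{2/3}\le C\Big(\beta_i+\frac\e r\beta_i^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be a cube of the grid of side $r/20$ that meets $\Omega_\e$. The set $Z=\Omega_\e\cap7S$ has diameter less than $r$ and height at least $cr$. By Lemma \ref{rigid} and \eqref{smooth},
$$
\int_{\Omega_\e\cap S}f^2dx\le Cr\|d_u\|_{Z\times Z}^2\le Cr^{2s-2}\int_Z\int_Z\frac{e_u^2}{|z|^{1+2s}}\,dx\,dy.
$$
Summing over $S$ and using $\Lambda_\e\simeq r^{2-2s}/\e$ we get the first claim.

Let $\Psi\colon\R^{3\times3}\to[-1,1]$ be a smooth Lipschitz function equal to $1$ near $SO(3)$ and to $-1$ near $-SO(3)$. Since $|\nabla\Psi|\le C\dist(\cdot,O(3))$, we have $|\nabla(\Psi(\nabla\hat u))|\le Cf^2/r$. If $\Psi_i$ denotes the mean of $\Psi(\nabla\hat u)$ on $Z_i^*$, the Sobolev--Poincar\'e inequality gives
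$$
\Big(\fint_{Z_i^*}|\Psi(\nabla\hat u)-\Psi_i|^{3/2}dx\Big)^{2/3}\le C\frac\e r\beta_i^2 .
$$
If $\Psi_i\ge0$, then $\dist(\nabla\hat u,SO(3))\le Cf+C|\Psi(\nabla\hat u)-\Psi_i|$. Otherwise the same holds with $-SO(3)$ in place of $SO(3)$. Now (R1) with $p=3/2$ bounds the second term in \eqref{twowell}. The bound on $\eta_i$ follows from the embedding $W^{1,3/2}\subset L^2$ and from $|u-\hat u|\le C\e f$.
\end{proof}

\section{Lower and upper bounds}
In this section $0<\delta=\delta_\e\le1$ is the order of the curvature, and
$$
\gamma=\e\delta
$$
is the order of the strain. Kirchhoff's theory corresponds to $\delta=1$.

\subsection{Determination of the scalings}
We first explain \eqref{window} heuristically. Bend the mid-plane isometrically, with curvature of order $1$. A bond then has a strain of order $\e$ because it lies off the mid-plane, and a strain of order $|h|^2$ because a chord is shorter than its arc. The first is linear in the curvature and the second is quadratic. Kirchhoff's theory can only emerge if the first prevails; that is, if
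$$
\Theta_\e:=\int|h|^4dP_\e\ll\e^2.
$$
We have $\Theta_\e\le C\e^4$ if $\ell<\infty$, and $\Theta_\e\simeq r^{5-2s}/\Lambda_\e$ if $\ell=\infty$. By \eqref{Lambda}, it follows that
\begin{equation}\label{moment}
\Theta_\e\ll\e^2\quad\hbox{if and only if}\quad r\ll r_\e^*.
\end{equation}
On the other hand, reflecting a part of the plate across a vertical plane only affects the bonds that cross this plane, and costs at most $Cr$. To exclude such folds we need $r\gg\e^2$.

\subsection{The limit strain of a bond}
For functions on a set $\mathcal D$ of finite Lebesgue measure, we write $f_\e\leadsto f$ if $f_\e$ is the sum of a sequence converging to $f$ weakly in $L^1(\mathcal D)$ and of a sequence converging to $0$ in measure. By Vitali's theorem the limit $f$ is unique.

\begin{lemma}[Lower semicontinuity]\label{lsc}
Consider bonds parametrized by $\mathcal D$, and suppose that $D_{u_\e}/(\lambda_\e|z|^2)\leadsto g$, with $0<\lambda_\e\to0$. If $k_\e\ge0$ converges uniformly to a bounded function $k$, then
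$$
\liminf_{\e\to0}\frac1{\lambda_\e^2}\int_{\mathcal D}k_\e\,\Phi(e_{u_\e})\ge\int_{\mathcal D}k\,g^2 .
$$
The same holds if sets of vanishing measure are removed on the left-hand side.
\end{lemma}

\begin{proof}
By \eqref{eD}, $e_{u_\e}/\lambda_\e$ is bounded in measure and $e_{u_\e}/\lambda_\e\leadsto g$. Choose $\mathcal D_\e$ with $|\mathcal D\setminus\mathcal D_\e|\to0$, on which $|e_{u_\e}|\le\sqrt{\lambda_\e}$ and the part converging in measure converges uniformly. On $\mathcal D_\e$ we have $\Phi(e_{u_\e})=(1+o(1))e_{u_\e}^2$. By equi-integrability, $\sqrt{k_\e}\,{\bf 1}_{\mathcal D_\e}e_{u_\e}/\lambda_\e\weak\sqrt k\,g$ in $L^1$, and the $L^2$ norm is lower semicontinuous for this convergence.
\end{proof}

\begin{definition}[Admissible scale]
A scale $\rho=\rho_\e$ is \emph{admissible} for $\{u_\e\}$ if $\e\le\rho\to0$, if $\rho^2\delta\ll\e$, and if the functions $\eta^\rho/\gamma$ associated with $u_\e$ are bounded in $L^1$ and equi-integrable.
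\end{definition}

Let $\rho$ be admissible, and let $m_\e$ be the mid-surface of $u_\e$ at scale $\rho$. We call $S_i$ \emph{regular} if $\eta_i\le c_0(\e/\rho)^2$, where $c_0$ is a small constant. On the other squares $\eta^\rho/\gamma\ge c_0\e/(\rho^2\delta)\to\infty$, so their total area tends to $0$. If $S_i$ is regular, the unit normal $\nu_\e$ in the direction of $\partial_1m_\e\wedge\partial_2m_\e$ is defined on $\omega\cap3S_i$. We set
$$
A_\e=\frac{\nabla m_\e^T\nabla m_\e-{\rm Id}}{2\gamma},\qquad B_\e=-\frac1\delta\nabla^2m_\e\cdot\nu_\e
$$
on the regular squares, and $A_\e=B_\e=0$ elsewhere. By \eqref{mid} both are bounded by $C\eta^\rho/\gamma$. Along a subsequence they converge weakly in $L^1(\omega)$ to fields $A$ and $B$, which we call the \emph{limit strains}. As before, $M=A+\frac{t+\tau}2B$.

The orientation of $u_\e$ may change from place to place. The next result compensates for this by reflecting the vertical variable.

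\begin{proposition}[Structure of the limit strain]\label{structure}
Let $\rho$ be admissible, with limit strains $A$ and $B$. Along a subsequence, there are signs $\sigma_\e\colon\omega\to\{\pm1\}$ and functions $\psi\in L^1(\omega;L^2(I;\R^2))$ and $\phi\in L^1(\omega;L^2(I))$ such that the following holds for all $\omega'\Subset\omega$ and $K>0$.

{\rm(i)} The sign $\sigma_\e$ is constant on the disc of centre $x'$ and radius $K\rho$, for all $x'\in\omega'$ outside a set of vanishing measure.

{\rm(ii)} Let $\tilde u_\e(x)=u_\e(x',\sigma_\e(x')x_3)$ and $h=\rho\xi$. As functions of $(x',\xi,t,\tau)$ in $\mathcal D=\omega'\times\{|\xi|<K\}\times I\times I$,
\begin{equation}\label{g}
\frac{D_{\tilde u_\e}}{\gamma\rho^2}\leadsto g:=M\xi\cdot\xi+\big(\psi(x',\tau)-\psi(x',t)\big)\cdot\xi+\big(\phi(x',\tau)-\phi(x',t)\big)(\tau-t).
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $\e$ from $u$, $m$ and $\nu$.

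\smallskip
{\bf Step 1.} {\em The signs.}
Let $\sigma_\e=\sigma_i:=\det R_i$ on $S_i$. If $S_i$ is regular, then $R_i\nu=\sigma_ie_3+O(\theta_i)$ on $\omega\cap3S_i$. We use \eqref{frame} and $\e\theta_i\le2\rho\eta_i$. They show that, in quadratic mean over $(\omega\cap3S_i)\times\e I$,
\begin{equation}\label{remainder}
R_i(u-m-\sigma_ix_3\nu)=\big(O(\rho\eta_i),O(\rho\eta_i),O(\rho\theta_i)\big).
\end{equation}
Moreover $\rho\theta_i\le2c_0\e$. Comparing \eqref{remainder} for two adjacent regular squares contained in $\omega$, we find $|\sigma_i-\sigma_j|\e\le Cc_0\e$. Hence $\sigma_i=\sigma_j$ if $c_0$ is small, and (i) follows.

\smallskip
{\bf Step 2.} {\em The correctors.}
Over the regular squares we define $\psi_\e$ and $\phi_\e$ by
$$
\tilde u(x',\e t)=m(x')+\rho\gamma\,\nabla m(x')\psi_\e(x',t)+\big(\e t+\rho^2\delta\,\phi_\e(x',t)\big)\nu(x'),
$$
and we set them equal to $0$ elsewhere. The third row of $R_i\nabla m$ is $O(\theta_i)$, and $\theta_i^2\le4\eta_i$. So the component of $u-m-\sigma_ix_3\nu$ tangent to $m$ is $O(\rho\eta_i)$. Its normal component is $O(\rho^2\eta_i/\e)$. Therefore
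$$
\int_{(\omega\cap S_i)\times I}\big(|\psi_\e|^2+|\phi_\e|^2\big)\,dx'dt\le C|S_i|\Big(\frac{\eta_i}\gamma\Big)^2 .
$$
For every $L$, these functions are bounded in $L^2$ over $\{\eta^\rho\le L\gamma\}$, and their $L^1$ norm over the complement is uniformly small when $L$ is large. So a subsequence converges weakly in $L^1(\Omega)$ to some $(\psi,\phi)$. The bound in $L^1(\omega;L^2(I))$ passes to the limit.

\smallskip
{\bf Step 3.} {\em Expansion of the strain.}
Fix $L$. Outside a subset of $\mathcal D$ of measure at most $C/L$, the values of $\psi_\e$ and $\phi_\e$ at both ends of the bond are bounded by $L$, and so is $\eta^\rho/\gamma$ within distance $K\rho$ of $x'$. We consider only such bonds. For small $\e$ the squares involved are regular, and $|\nabla^2m|+|\nabla\nu|\le CL\delta$ on $[x',y']$.

Set $\vartheta=\rho\delta$ and $\zeta=\e t/\rho+\vartheta\phi_\e$. Then $\vartheta^2\ll\gamma=\vartheta\e/\rho$, and
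$$
\frac{\Delta\tilde u}\rho=\frac{\Delta m}\rho+\Delta(\zeta\nu)+\gamma\,\Delta(\nabla m\,\psi_\e).
$$
With $A_\e$ and $B_\e$ evaluated at $x'+\lambda\rho\xi$, Taylor's formula gives, up to errors $O(\vartheta^2)$,
\begin{gather*}
\frac{|\Delta m|^2}{\rho^2}=|\xi|^2+2\gamma\int_0^1A_\e\xi\cdot\xi\,d\lambda,\qquad
|\Delta(\zeta\nu)|^2=\frac{\e^2}{\rho^2}(\tau-t)^2+2\gamma(\tau-t)\Delta\phi_\e,\\
\frac{\Delta m}\rho\cdot\nu(x')=-\vartheta\int_0^1(1-\lambda)B_\e\xi\cdot\xi\,d\lambda,\qquad
\frac{\Delta m}\rho\cdot\nu(y')=\vartheta\int_0^1\lambda B_\e\xi\cdot\xi\,d\lambda .
\end{gather*}
The terms of $|\Delta\tilde u|^2/\rho^2$ that contain $\psi_\e$ add up to $2\gamma\Delta\psi_\e\cdot\xi+o(\gamma)$. Hence
$$
\frac{D_{\tilde u}}{\gamma\rho^2}=\int_0^1\big(A_\e+((1-\lambda)t+\lambda\tau)B_\e\big)\xi\cdot\xi\,d\lambda+\Delta\psi_\e\cdot\xi+(\tau-t)\Delta\phi_\e+o(1).
$$
As $L$ is arbitrary, the error tends to $0$ in measure on $\mathcal D$. The other terms converge weakly in $L^1(\mathcal D)$ to $g$, because the translations by $\lambda\rho\xi$ tend to $0$.
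\end{proof}

The measure $P_\e$ is invariant under $(t,\tau)\mapsto(-t,-\tau)$. So $u_\e$ and $\tilde u_\e$ have the same energy on the bonds with $\sigma_\e(x')=\sigma_\e(y')$. By (i) and the last sentence of Lemma \ref{lsc}, we may use \eqref{g} to bound the energy of $u_\e$ from below.

\subsection{The lower bound}
\begin{theorem}[Lower bound]\label{lower}
Let $F_\e(u_\e)\le C\gamma^2$. Assume in addition that

$\bullet$ in case {\rm(a)}, either $r\ge c\gamma$ or $F_\e(u_\e)\ll r\delta$;

$\bullet$ in case {\rm(c)} with $s<1/2$, $r\to0$ and $r^2\delta\ll\e$;

$\bullet$ in case {\rm(c)} with $s=1/2$, $r^4\delta^2\le C\e^2\Lambda_\e$.

\noindent Fix $h_0>0$ and $\alpha\in(0,1)$, and let $F'_\e$ be the contribution to $F_\e$ of the bonds with $|h|<h_0$. Then, along a subsequence, there is an admissible scale $\rho$ whose limit strains satisfy
\begin{equation}\label{lb}
\liminf_{\e\to0}\frac1{\gamma^2}F'_\e(u_\e)\ge(1-\alpha)\int_\omega Q(A,B)\,dx'.
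\end{equation}
If $r\ge c\gamma$, then moreover $\|\eta^\rho\|_2\le C\gamma$.
\end{theorem}

\begin{proof}
{\bf Step 1.} {\em In cases {\rm(a)} and {\rm(b)} the scale $\rho=\e$ is admissible.}
If $\ell=\infty$, then $\|\eta^\e\|_2\le C\gamma$ by \eqref{etaE} and \eqref{Lambda}. If $\ell<\infty$ we use Lemma \ref{short}. The function $\beta=\sum_i\beta_i{\bf 1}_{S_i}$ satisfies $\|\beta\|_2\le C\gamma$, and hence $\beta\le C\gamma/\e$. If $r\ge c\gamma$, which is always the case when $\ell>0$, then $\eta^\e\le C\beta$. If instead $F_\e(u_\e)\ll r\delta$, then $\e\beta^2/(r\gamma)\to0$ in $L^1$. In both situations $(\beta+\e\beta^2/r)/\gamma$ is bounded in $L^1$ and equi-integrable.

\smallskip
{\bf Step 2.} {\em Case {\rm(b)}.}
We apply Lemma \ref{lsc} and \eqref{g} on the set where $x'\in\omega'$, $1/K<|\xi|<K$ and $|\hat z|<\ell'$, with $\ell'<\ell$. Letting these sets increase, we obtain
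$$
\liminf_{\e\to0}\frac1{\gamma^2}F'_\e(u_\e)\ge\int_\omega\int\frac{g^2}{|\hat z|^4}\,dP\,dx'\ge\int_\omega J(A,B,\phi(x',\cdot))\,dx'.
$$
In the last inequality we dropped the term with $\psi$, which is odd in $\xi$ while the others are even. We do the same in Step 3.

It remains to see that a function $\phi\in L^2(I)$ with finite $J$ can be approximated in energy by smooth functions. Integrating in $\xi$, we find that $J(0,0,\phi)$ is a multiple of
$$
\int_I\int_I|\phi(\tau)-\phi(t)|^2(\tau-t)^2\big(|\tau-t|^{-3-2s}-\ell^{-3-2s}\big)_+dt\,d\tau .
$$
The kernel is at most $|\tau-t|^{-1-2s}$, and is comparable to it near the diagonal. So it suffices to extend $\phi$ by even reflection and mollify.

\smallskip
{\bf Step 3.} {\em Case {\rm(c)}.}
Let $s<1/2$ and $\rho=r/20$. By \eqref{etaE} we have $\|\eta^\rho\|_2\le C\gamma$, so $\rho$ is admissible. Since $\e\ll\rho$, Lemma \ref{lsc} gives the lower bound
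$$
\Big(\int_{\{|\xi|<20\}}|\xi|^{-1-2s}d\xi\Big)^{-1}\int_\omega\int_I\int_I\int_{\{|\xi|<20\}}\frac{(M\xi\cdot\xi+g_0)^2}{|\xi|^{5+2s}}\,d\xi\,dt\,d\tau\,dx',
$$
where $g_0$ is the last term in \eqref{g}. As $g_0$ does not depend on $\xi$ and $|\xi|^{-5-2s}$ is not integrable at the origin, $g_0=0$. The expression above then equals $\int_\omega Q(A,B)\,dx'$.

For $s=1/2$ the energy is spread over many scales, and we select one by averaging. Fix $K\ge2$ and a small $\alpha'>0$. Let
$$
j_\e=\frac{\log(r/\e)}{2\log K},\qquad\rho_j=\e K^{2j}\quad\hbox{for integers }j\in[\alpha'j_\e,(1-\alpha')j_\e].
$$
Uniformly in $j$, we have $\e\ll\rho_j\le r(\e/r)^{\alpha'}\ll r$ and $\rho_j^4\delta^2/\e^2\le C(\e/r)^{4\alpha'}\log(r/\e)\to0$. Let $F^j$ be the contribution to $F_\e(u_\e)$ of the bonds with $\rho_j/K<|h|<K\rho_j$. Then $\sum_jF^j\le F'_\e(u_\e)$. Summing the first inequality in \eqref{etaE} we also get $\sum_j\|\eta^{\rho_j}\|_2^2\le C_1\Lambda_\e F'_\e(u_\e)$, with $C_1$ independent of $K$ and $\alpha'$. By \eqref{Lambda} there is an index $j$, depending on $\e$, such that
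\begin{equation}\label{pigeon}
\Lambda_\e F^j+\alpha'\|\eta^{\rho_j}\|_2^2\le\frac{1+C_1\alpha'+o(1)}{1-2\alpha'}\,4\pi\log K\ F'_\e(u_\e).
\end{equation}
So $\rho=\rho_j$ is admissible and $\|\eta^\rho\|_2\le C\gamma$. Minimizing over $g_0\in\R$ we see that
$$
\int_{\{1/K<|\xi|<K\}}\frac{(M\xi\cdot\xi+g_0)^2}{|\xi|^6}\,d\xi\ge(4\pi\log K-C)\fint_{S^1}(Mn'\cdot n')^2dn',
$$
because the integrals of $|\xi|^{-4}$ and $|\xi|^{-6}$ over the annulus are of order $K^2$ and $K^4$. By Lemma \ref{lsc}, $\liminf\gamma^{-2}\Lambda_\e F^j\ge(4\pi\log K-C)\int_\omega Q(A,B)\,dx'$. Together with \eqref{pigeon} this gives \eqref{lb}, if $K$ is large and $\alpha'$ is small.

\smallskip
{\bf Step 4.} {\em Case {\rm(a)}.}
Here the energy comes from bonds of length $r\ll\e$, while \eqref{g} describes bonds of length $\e$. We link the two through the map $\hat u$ of Lemma \ref{short}. We reflect $u$, $\hat u$ and $f$ according to $\sigma_\e$, keeping the same names. By Proposition \ref{structure}(i) we may restrict our attention to $x'\in S_i$ with $\sigma_\e$ constant on $7S_i$. There the estimates of Lemma \ref{short} remain valid on $Z_i$.

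Let $G_\e=(\nabla\hat u^T\nabla\hat u-{\rm Id})/(2\gamma)$ and $p_\e=\nabla\hat u^T(u-\hat u)/(r\gamma)$. Both are bounded by $C(f+f^2)/\gamma$, so we may assume that they converge weakly in $L^1(\Omega)$. Let $G$ be the limit of $G_\e$. If $\Var$ denotes the variance along the segment $[x,y]$, then
\begin{equation}\label{var}
D_{\hat u}=\gamma\fint_{[x,y]}G_\e z\cdot z-\frac12\Var(\nabla\hat u\,z).
\end{equation}

First take $z=\e\hat z=\e(\xi,\tau-t)$ with $|\xi|<1$. Then
$$
\frac1{\e^2}\Var(\nabla\hat u\,z)\le C\fint_{[x,y]}|\nabla\hat u-\hat R_i|^2\le C\fint_{[x,y]}\big(|\nabla\hat u-\hat R_i|^{3/2}+f^2\big).
$$
The mean of the last term over $x'\in S_i$ and over $\xi,t,\tau$ is at most a constant times the mean of the same integrand over $Z_i$. By \eqref{twowell} it is $O(\gamma^{3/2})$ on the squares where $\beta+\e\beta^2/r\le L\gamma$. The other squares have area at most $C/L$. Hence $\Var(\nabla\hat u\,z)/(\gamma\e^2)\to0$ in measure. The same is true of $(D_u-D_{\hat u})/(\gamma\e^2)$, since $|u-\hat u|\le rf$ and $r\ll\e$. By uniqueness of the limit in \eqref{g},
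$$
g=\int_0^1G\big(x',(1-\lambda)t+\lambda\tau\big)\hat z\cdot\hat z\,d\lambda .
$$
Comparing the terms quadratic in $\xi$, we find that the upper left $2\times2$ block of $G$ is $A+tB$.

Now take $z=r\xi$, with $\xi$ in the unit ball of $\R^3$ and $(x',t)$ in a compact subset of $\Omega$. The oscillation of $\nabla\hat u$ on $[x,y]$ is at most $\fint_{[x,y]}f$, which is $O(\gamma)$ in measure. By \eqref{var},
$$
\frac{D_u}{\gamma r^2}=\fint_{[x,y]}G_\e\xi\cdot\xi+\Delta p_\e\cdot\xi+o(1)\quad\hbox{in measure}.
$$
In the variables $(x',t)$ the length of these bonds tends to $0$. So $\Delta p_\e\weak0$, and $D_u/(\gamma r^2)\leadsto G\xi\cdot\xi$. Since $\e\Lambda_\e\le\int_{\{|z|<r\}}|z|^{-1-2s}dz$, Lemma \ref{lsc} yields the lower bound
$$
\int_\Omega\fint_{S^2}(Gn\cdot n)^2dn\,dx'dt=\frac1{15}\int_\Omega\big(2|G|^2+(\tr G)^2\big)dx'dt\ge\int_\Omega q_1(A+tB)\,dx'dt,
$$
where we minimized over the third row and column of $G$. By \eqref{explicit} the last integral equals $\int_\omega Q(A,B)\,dx'$.
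\end{proof}

\subsection{The upper bound}
Let $m_\e\colon\omega\to\R^3$ and $\nu_\e\colon\omega\to S^2$, let $A,B\in L^2(\omega)$ be symmetric matrix fields, and let $0\le H\in L^2(\omega)$. With $A$, $B$, $H$ and $\nu_\e$ evaluated at $x'$, we define the errors
\begin{align*}
X_1&=\frac{|\Delta m_\e|^2-|h|^2-2\gamma Ah\cdot h}{\gamma|h|^2},&
X_2&=\frac{2\Delta m_\e\cdot\nu_\e+\delta Bh\cdot h}{\delta|h|(|h|+\e)},\\
X_3&=\frac{\Delta m_\e\cdot\Delta\nu_\e-\delta Bh\cdot h}{\delta|h|^2},&
X_4&=\Big(\frac{|\Delta\nu_\e|}{\delta|h|}-H\Big)_+ .
\end{align*}

\begin{lemma}[Energy of the recovery sequences]\label{upper}
Let $\phi\in C^\infty(\overline\Omega)$ and $u_\e=m_\e+(x_3+\e\gamma\phi(x',t))\nu_\e$. Then
\begin{equation}\label{pointwise}
|e_{u_\e}|\le C\gamma\big(1+|A|+|B|+H+|X_1|+|X_2|+X_4\big).
\end{equation}
Suppose that $X_1,X_3\to0$ in ${\bf P}_\e$-measure, and that the norms of $X_2$ and $X_4$ in $L^2({\bf P}_\e)$ tend to $0$. Then, for all $h_0>0$ and with $C$ independent of $h_0$,
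$$
\limsup_{\e\to0}\frac1{\gamma^2}F'_\e(u_\e)\le\int_\omega J(A,B,\phi(x',\cdot))\,dx'+C\limsup_{\e\to0}\int_{\{|h|<h_0\}}X_1^2\,d{\bf P}_\e .
$$
\end{lemma}

\begin{proof}
Let $\zeta=x_3+\e\gamma\phi$ and $[\phi]=(\phi(x',\tau)-\phi(x',t))/(\tau-t)$. Then $\Delta\zeta=(1+\gamma[\phi])z_3+O(\e\gamma|h|)$, and $|\Delta\zeta|\le C\min\{\e,|z|\}$. In particular $|\Delta\zeta||h|(|h|+\e)\le C\e|z|^2$. We write
$$
\Delta u_\e=Y+\zeta(y)\Delta\nu_\e,\qquad Y=\Delta m_\e+\Delta\zeta\,\nu_\e(x').
$$
Expanding the square, we get
$$
\frac{|Y|^2-|z|^2}{2\gamma|z|^2}=\Big(A-\frac{\tau-t}2B\Big)n'\cdot n'+[\phi]n_3^2+O\big(|X_1|+|X_2|+\e+\gamma|B|\big).
$$
Since $|\zeta(y)\Delta\nu_\e|\le C\gamma|h|(H+X_4)$, the triangle inequality gives \eqref{pointwise}. Using $\nu_\e(x')\cdot\Delta\nu_\e=-\frac12|\Delta\nu_\e|^2$, we also have
$$
\frac{\zeta(y)\,Y\cdot\Delta\nu_\e}{\gamma|z|^2}=\tau Bn'\cdot n'+O\big(|X_3|+\gamma|B|+\gamma(H+X_4)^2\big).
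$$
By \eqref{eD}, it follows that $e_{u_\e}/\gamma-(Mn'\cdot n'+[\phi]n_3^2)\to0$ in ${\bf P}_\e$-measure. Outside sets of vanishing measure this convergence is uniform and $|e_{u_\e}|\le\sqrt\gamma$. There the scaled energy is at most $\int_\omega J\,dx'+o(1)$, by the definition of $P$ and dominated convergence in $x'$. On the exceptional sets we use \eqref{pointwise}, in which only $X_1$ contributes in the limit.
\end{proof}

\section{The local plate theories}

\subsection{Kirchhoff's theory}
For an isometric immersion $m$ we set $\nu=\partial_1m\wedge\partial_2m$ and ${\rm II}=-\nabla^2m\cdot\nu$. A \emph{Kirchhoff functional} is a functional on $L^2(\omega;\R^3)$ that equals $\int_\omega q({\rm II})\,dx'$ on $H^2_{\rm iso}(\omega)$ and $+\infty$ elsewhere, for some positive definite quadratic form $q$. The convergence used in this subsection and in the next one is that of Definition \ref{conv1}.

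\begin{theorem}[Gamma-limit at the bending scaling]\label{kirchhoff}
Let $\e^2\ll r\ll r_\e^*$. If $F_\e(u_\e)\le C\e^2$, then, up to subsequences and translations, $u_\e\to m\in H^2_{\rm iso}(\omega)$. Moreover,
$$
\Gamma\hbox{-}\lim_{\e\to0}\frac1{\e^2}F_\e(m)=\begin{cases}\displaystyle\int_\omega Q(0,{\rm II})\,dx'&\hbox{if }m\in H^2_{\rm iso}(\omega),\\ +\infty&\hbox{otherwise.}\end{cases}
$$
\end{theorem}

\begin{proof}
{\em Compactness and lower bound.}
We may assume that $\e^{-2}F_\e(u_\e)$ has a finite limit. Theorem \ref{lower} applies with $\delta=1$; this is the only use of \eqref{window} in this part of the proof. By \eqref{mid}, the second derivatives of the mid-surfaces $m_\e$ are bounded in $L^1$ and equi-integrable, and $\dist(\nabla m_\e,O(3,2))\to0$ in $L^1$. Up to subsequences and translations, $m_\e$ converges weakly in $W^{2,1}$, and strongly in $L^2$ and $W^{1,1}$, to an isometric immersion $m$.

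Since $\theta^\rho$ is constant on squares of side $\rho$, we have $\rho\|\theta^\rho\|_2\le\|\theta^\rho\|_1\le C\rho$. So $u_\e\to m$ by \eqref{mid2}. As $\nu_\e\to\nu$ in measure, $B={\rm II}$. Since $Q(A,B)\ge Q(0,B)$ and $\alpha$ is arbitrary, \eqref{lb} gives the lower bound, and ${\rm II}\in L^2$. Differentiating $\nabla m^T\nabla m={\rm Id}$ we get $\partial_i\partial_jm\cdot\partial_km=0$. Hence $|\nabla^2m|=|{\rm II}|$, and $m\in H^2_{\rm iso}(\omega)$.

\smallskip
{\em Upper bound.}
By (R2) we may assume that $m$ is smooth up to the boundary, and we extend it smoothly to $\R^2$. We apply Lemma \ref{upper} with $\delta=1$, $m_\e=m$, $\nu_\e=\nu$, $A=0$, $B={\rm II}$ and $H$ a large constant. Taylor's formula at $x'$ gives $|\Delta m|^2=|h|^2+O(|h|^4)$, and
\begin{equation}\label{Xk}
|X_1|\le C\frac{|h|^2}\e,\qquad|X_2|+|X_3|\le C|h|,\qquad X_4=0.
\end{equation}
By \eqref{moment} all these errors tend to $0$ in $L^2({\bf P}_\e)$. We conclude by \eqref{infJ} and a diagonal argument.
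\end{proof}

\subsection{Optimality of the range of horizons}
\begin{theorem}[Necessity of the conditions on the horizon]\label{sharp}
Suppose that, for some $\lambda_\e>0$, the functionals $F_\e/\lambda_\e$ $\Gamma$-converge to a Kirchhoff functional $\mathcal K$. Then $\e^2\ll r\ll r_\e^*$.
\end{theorem}

\begin{proof}
We may assume that $0\in\omega$. The fold $u(x)=(|x_1|,x_2,x_3)$ has $|e_u|\le1$, and $e_u=0$ unless the bond crosses $\{x_1=0\}$. Hence
$$
F_\e(u)\le C\int|h|\,dP_\e\le C\min\{r,1/\Lambda_\e\}.
$$
Its limit is not in $H^2$, so that
\begin{equation}\label{fold}
\lambda_\e\ll\min\{r,1/\Lambda_\e\}.
\end{equation}
Consider the cylinders $m^k=(k^{-1}\sin kx_1,\,x_2,\,k^{-1}\cos kx_1)$. We have $\mathcal K(m^k)=c_1k^2$ with $c_1>0$. Let $u_\e^k$ be a recovery sequence for $m^k$. If \eqref{window} fails, then by \eqref{moment} one of the following cases occurs along a subsequence.

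\smallskip
$\bullet$ {\em Case $r\le C\e^2$.} By \eqref{fold}, $F_\e(u_\e^1)\ll r\le C\e^2$. So Theorem \ref{lower} applies with $\delta=1$, and the first part of the previous proof gives $\int_\omega Q(0,{\rm II})\,dx'=0$ for $m^1$. This is false.

\smallskip
$\bullet$ {\em Case $r\ge c>0$.} By \eqref{fold}, $\e^{-2}E_\e(u^1_\e)=\Lambda_\e F_\e(u_\e^1)\to0$. By Fatou's lemma $|\Delta m^1|=|h|$ whenever $|h|<c$, which is false.

\smallskip
$\bullet$ {\em Case $r\to0$ and $\Theta_\e\ge c\e^2$.} Here $\ell=\infty$. By \eqref{pointwise} and \eqref{Xk} there is a sequence converging to $m^1$ with energy at most $C\Theta_\e$. Therefore $\lambda_\e\le C\Theta_\e\le Cr^{5-2s}/\Lambda_\e$. Let $m_\e$ be the mid-surface of $u_\e^k$ at scale $\rho=r/20$. For small $\e$, \eqref{etaE} gives $\|\eta^\rho\|_2^2\le Ck^2\rho^4$, with $C$ independent of $k$. In particular $\eta^\rho\le Ck\rho\le1$, and so $\theta^\rho\le2\sqrt{\eta^\rho}$. By \eqref{mid} and \eqref{mid2}, we have $m_\e\to m^k$ in $L^2$ and
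$$
\int_\omega|\nabla^2m_\e|^4dx'\le C\rho^{-4}\|\eta^\rho\|_2^2\le Ck^2 .
$$
In the limit $k^4|\omega|\le Ck^2$, which is false for large $k$.
\end{proof}

\subsection{The von K\'arm\'an hierarchy}
Now $\delta\to0$, and the convergence is that of Definition \ref{conv2}. We set
$$
\mathcal E_a(w,v)=\sym\nabla w+\frac a2\nabla v\otimes\nabla v.
$$

\begin{theorem}[Gamma-limits for small deflections]\label{vK}
Assume one of the following:

{\rm(I)} there is no cut-off, $1/2\le s<1$, and $\delta^2/(\e^2\Lambda_\e)\to\kappa\in[0,+\infty)$;

{\rm(II)} $c\e^2\le r\to0$ and $b>0$.

\noindent If $F_\e(u_\e)\le C(\e\delta)^2$, then, up to subsequences and rigid motions, $u_\e\to(w,v)\in H^1(\omega;\R^2)\times H^2(\omega)$. The $\Gamma$-limit of $(\e\delta)^{-2}F_\e$ is $+\infty$ outside this space. On this space, if $b>0$ it equals
$$
\frac1{b^2}\int_\omega Q(\mathcal E_a(w,v),0)\,dx'+\int_\omega Q(0,\nabla^2v)\,dx'.
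$$
If $b=0$, it is finite exactly when $\mathcal E_1(w,v)=0$, and then it equals
$$
\int_\omega Q(0,\nabla^2v)\,dx'+\kappa\,\mathcal N_{1,0}(w,v).
$$
\end{theorem}

The choice $\delta=\e$ gives the von K\'arm\'an theory, $\delta\ll\e$ the linear theory, and $\e\ll\delta\ll\e\sqrt{\Lambda_\e}$ the linearized Kirchhoff theory. In case (I) with $s>1/2$ the energy $E_\e$ is of order $\e^{5-2s}\delta^2$, which gives the exponents listed in the Introduction.

\begin{proof}
{\bf Step 1.} {\em Compactness.}
Theorem \ref{lower} applies, and $r\ge c\gamma$. So there is an admissible scale with $\|\eta^\rho\|_2\le C\gamma$. Then $\eta^\rho\le C\gamma/\rho\le C$ and $\|\theta^\rho\|_2\le C\rho\delta$. By \eqref{mid} and \eqref{mid2},
\begin{equation}\label{vk1}
\|\nabla^2m_\e\|_2\le C\delta,\qquad\|\nabla m_\e^T\nabla m_\e-{\rm Id}\|_2\le C\gamma,\qquad\|\bar u_\e-m_\e\|_2\le C\rho^2\delta .
\end{equation}
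By the polar decomposition, after a rigid motion $m_\e-\iota$ has mean zero and $\fint_\omega\nabla m_\e=\iota\Sigma_\e$, with $\Sigma_\e$ symmetric and nonnegative. Poincar\'e's inequality and \eqref{mid} give $|\Sigma_\e-{\rm Id}|\le C\delta$, and hence
\begin{equation}\label{vk2}
\|m_\e-\iota\|_{H^2}\le C\delta .
\end{equation}
From the identity
\begin{equation}\label{vk3}
2\sym\nabla(m_\e'-x')+(\nabla m_\e-\iota)^T(\nabla m_\e-\iota)=\nabla m_\e^T\nabla m_\e-{\rm Id},
\end{equation}
the embedding $H^1\subset L^4$ and Korn's inequality, we obtain $\|m'_\e-x'\|_{H^1}\le C\mu$.

To return to $u_\e$, let $k_i$ be the length of the planar part of $R_i^Te_3$. Since $R_i\nabla m_\e=\iota+O(\theta_i)$, we have $k_i\le C(|\nabla m_\e-\iota|+\theta_i)$ on $\omega\cap3S_i$. By \eqref{vk2}, $\sum_i\rho^2k_i^2\le C\delta^2$, and in particular $k_i\le C\delta/\rho$. The second formula in \eqref{frame} now gives
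\begin{equation}\label{vk4}
\|\bar u_\e'-m_\e'\|_2\le C\rho\|\eta^\rho\|_2+C\delta\|\theta^\rho\|_2\le C\rho\mu,\qquad\|u'_\e-m'_\e\|_{L^2(\Omega)}\le C(\rho\mu+\gamma).
\end{equation}
So, along a subsequence, $u_\e\to(w,v)$, where
\begin{equation}\label{vk5}
\frac{m_\e'-x'}\mu\weak w\ \hbox{ in }H^1,\qquad\frac{m_\e-\iota}\delta\weak(0,0,v)\ \hbox{ in }H^2 .
\end{equation}

{\bf Step 2.} {\em Lower bound.}
Let $u_\e\to(w,v)$, and let $\gamma^{-2}F_\e(u_\e)$ have a finite limit. Now no rigid motion is needed. Indeed, \eqref{vk1} gives $\|m_\e-\iota\|_2\le C\delta$, and so \eqref{vk2} and \eqref{vk4} hold. Then $(m'_\e-x')/\mu$ is bounded in $L^2$, and \eqref{vk3} and Korn's second inequality give \eqref{vk5}. As $\nu_\e\to e_3$ in measure, $B=-\nabla^2v$. Dividing \eqref{vk3} by $2\mu$ we get $bA=\mathcal E_a(w,v)$. If $b>0$, or if $b=\kappa=0$, the lower bound follows from \eqref{lb}.

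Let $b=0$ and $\kappa>0$, so that $\mu=\delta^2$ and $\e\ll\delta$. By \eqref{vk4} and \eqref{mid2}, $W_\e\to w$ and $V_\e\to v$ strongly in $L^2(\Omega)$. Moreover,
\begin{equation}\label{far}
\frac{F_\e(u_\e)-F'_\e(u_\e)}{\gamma^2}=\frac{\delta^2}{\e^2\Lambda_\e}\iint_{(\Omega\times\Omega)\cap\{|h|>h_0\}}\frac{\Phi(e_{u_\e})}{\mu^2|z|^{1+2s}} .
\end{equation}
By \eqref{Dexact} and Fatou's lemma, the lower limit of \eqref{far} is at least $\kappa\iint_{\{|h|>h_0\}}N^2|h|^{-5-2s}$. We add this to \eqref{lb}, and let $\alpha$ and $h_0$ tend to $0$.

\smallskip
{\bf Step 3.} {\em Upper bound.}
If $b>0$ we may assume that $w$ and $v$ are smooth, and we set $A=\mathcal E_a(w,v)/b$. If $b=0$ we assume that $\mathcal E_1(w,v)=0$, and set $A=0$. In both cases $v\in H^2$ and, by Korn's inequality, $w,v\in W^{1,p}$ for all $p<\infty$. We extend them to $\R^2$ in these spaces. We apply Lemma \ref{upper} with
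$$
m_\e=(x'+\mu w,\delta v),\qquad\nu_\e=\frac{(-\delta\nabla v,1)}{\sqrt{1+\delta^2|\nabla v|^2}},\qquad B=-\nabla^2v,\qquad H=|\nabla^2v|.
$$
Note that $\mu\ll\e$; for $b=0$ this follows from $\delta^2\le C\e^2\Lambda_\e$ and $s<1$. Under either assumption $P_\e(\{|h|>h_0\})\to0$ for all $h_0>0$. By continuity of translations in $L^2$, the functions
$$
\frac{\Delta\nabla v-\nabla^2v\,h}{|h|},\qquad\frac{\Delta v-\nabla v\cdot h-\frac12\nabla^2v\,h\cdot h}{|h|^2}
$$
therefore tend to $0$ in $L^2({\bf P}_\e)$. The quotients $\Delta w/|h|$ and $\Delta v/|h|$ are bounded in every $L^p({\bf P}_\e)$ with $p<\infty$. Since $|\Delta\nu_\e|\le\delta|\Delta\nabla v|$ and
$$
\Delta m_\e\cdot\nu_\e=\delta\,\frac{\Delta v-\nabla v\cdot h-\mu\,\Delta w\cdot\nabla v}{\sqrt{1+\delta^2|\nabla v|^2}},
$$
the errors $X_4$ and $X_2$ tend to $0$ in $L^2({\bf P}_\e)$. In measure, $\Delta m_\e=(h,0)+o(|h|)$ and $\Delta\nu_\e/\delta=(Bh,0)+o(|h|)$, so that $X_3\to0$. Finally,
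$$
|\Delta m_\e|^2-|h|^2=2\mu\,\Delta w\cdot h+\delta^2|\Delta v|^2+\mu^2|\Delta w|^2 .
$$
If $b>0$ this gives $|X_1|\le C|h|+o(1)$, and we conclude by Lemma \ref{upper} and \eqref{infJ}.

\smallskip
{\bf Step 4.} {\em Conclusion for $b=0$.}
We first check that $\mathcal N_{1,0}(w,v)$ is finite. For almost every segment $[x',y']\subset\omega$ the constraint gives $N=-\frac12\Var(\nabla v\cdot h)$. By Ladyzhenskaya's inequality, $\|\nabla v(\cdot+h)-\nabla v\|_4^4\le C|h|^2$. So, for fixed $h$, these points $x'$ contribute at most $C|h|^6$ to $\int N^2dx'$. The remaining ones lie within distance $|h|$ of $\partial\omega$. By H\"older's inequality they contribute at most $C_p|h|^{5-1/p}$, for any $p\in(1,\infty)$. Since $|h|^{-2s-1/p}$ is locally integrable for large $p$, the claim follows.

We now have $X_1=\big(2\delta N+\delta^3|\Delta w|^2\big)/(\e|h|^2)$, and hence
$$
\limsup_{\e\to0}\int_{\{|h|<h_0\}}X_1^2\,d{\bf P}_\e\le C\kappa\iint_{\{|h|<h_0\}}\frac{N^2}{|h|^{5+2s}}\,dx'dy'.
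$$
The right-hand side vanishes as $h_0\to0$. In particular $X_1\to0$ in ${\bf P}_\e$-measure, and Lemma \ref{upper} applies. For the sequence of that lemma, $W_\e\to w$ and $V_\e\to v$ in $L^4(\Omega)$. By \eqref{Dexact}, $D_{u_\e}/\mu\to N$ in $L^2(\Omega\times\Omega)$. By \eqref{eD} and Vitali's theorem, \eqref{far} converges to $\kappa\iint_{\{|h|>h_0\}}N^2|h|^{-5-2s}$. We add the two contributions, let $h_0\to0$, and use \eqref{infJ}.
\end{proof}

\section{The nonlocal plate theories}
In this section $0<s<1/2$ and there is no cut-off. Then $\Lambda_\e\simeq1$, and the bonds of length of order $1$ carry the energy. We begin with the scaling of \cite{BPS}, for which the nonlinear result is simple.

\begin{theorem}[Nonlocal membranes]\label{membrane}
If $E_\e(u_\e)\le C\e^2$, then, up to subsequences and translations, $u_\e\to m\in H^{s+\frac12}(\omega;\R^3)$ in the sense of Definition {\rm\ref{conv1}}. Moreover,
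$$
\Gamma\hbox{-}\lim_{\e\to0}\frac1{\e^2}E_\e(m)=\int_\omega\int_\omega\Phi\Big(\frac{|\Delta m|}{|h|}-1\Big)\frac{dx'dy'}{|h|^{1+2s}} .
$$
\end{theorem}

\begin{proof}
After subtracting its mean, $u_\e$ is bounded in $L^2(\Omega)$. Fix a small $\rho$. Since $\theta^\rho\le1+2\eta^\rho$, estimates \eqref{etaE} and \eqref{mid2} give $\|u_\e-\mathcal S_\rho\bar u_\e\|_{L^2(\Omega)}\le C(\sqrt\rho+\e)$. The operator $\mathcal S_\rho$ has finite rank, so $\{u_\e\}$ is precompact and its limits do not depend on $t$. Fatou's lemma gives the lower bound. By the growth of $\Phi$, the limit is finite exactly on $H^{s+\frac12}$. For $m$ in this space, $u_\e(x)=m(x')$ is a recovery sequence by dominated convergence.
\end{proof}

Every scaling smaller than $\e^2$ can be written as $\e^2\mu^2$ for exactly one $\delta\to0$. Up to subsequences, the next theorem therefore completes the hierarchy. We need the following description of the domain of \eqref{Nab}, which is proved in the Appendix.

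\begin{lemma}[Domain of the limit]\label{domain}
Let $s'=(3+2s)/4$. The functional $\mathcal N_{a,b}$ is finite at $(w,v)\in L^2(\omega;\R^3)$ if and only if $(w,v)$ belongs to $H^{s+\frac12}\times H^{s+\frac32}$ when $b>0$, or to $H^{s+\frac12}\times W^{s',4}$ when $b=0$. It is continuous on these spaces.
\end{lemma}

\begin{theorem}[Nonlocal F\"oppl, von K\'arm\'an and linear theories]\label{nonlocal}
Let $\delta\to0$. If $E_\e(u_\e)\le C\e^2\mu^2$, then, up to subsequences and rigid motions, $u_\e\to(w,v)$ in the sense of Definition {\rm\ref{conv2}}. Moreover,
$$
\Gamma\hbox{-}\lim_{\e\to0}\frac1{\e^2\mu^2}E_\e(w,v)=\mathcal N_{a,b}(w,v).
$$
\end{theorem}

\begin{proof}
{\bf Step 1.} {\em Compactness.}
Note that $\min\{\sqrt\mu,\mu/\e\}=\delta$. We apply Lemma \ref{rigid} on $Z=\Omega_\e$ with $\rho=1$, where $\eta\le C\mu$. After a rigid motion, $W_\e$ and $V_\e$ are bounded in $L^2(\Omega)$.

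For fixed small $\rho$, \eqref{etaE} gives $\|\eta^\rho\|_2\le C\mu/\sqrt\rho$, and hence $\|\theta^\rho\|_2\le C\delta/\sqrt\rho$. By Lemma \ref{rigid}, $V_\e$ is within $C\sqrt\rho$ of the finite-dimensional space of the functions that are affine on each set $(\omega\cap S_i)\times I$. So, along a subsequence,
$$
W_\e\weak W,\qquad V_\e\to V=v(x')+t\,v_1(x')\qquad\hbox{in }L^2(\Omega).
$$
We set $w=\overline W$ and $w_1=12\int_ItW\,dt$.

\smallskip
{\bf Step 2.} {\em Lower bound for the normalized sequence.}
By \eqref{Dexact}, $D_{u_\e}/\mu$ converges weakly in $L^1(\Omega\times\Omega)$ to
$$
g=\Delta W\cdot h+\frac a2|\Delta V|^2+b(\tau-t)\Delta V .
$$
We apply Lemma \ref{lsc} on $\{|h|>h_0\}$ and let $h_0\to0$. This shows that the lower limit of the scaled energies is at least $\iint_{\Omega\times\Omega}g^2|h|^{-5-2s}$. We then use Bessel's inequality in $L^2(I\times I)$, for the orthogonal functions $1$, $t$, $\tau$ and $t\tau$.

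The coefficient of $t\tau$ in $g$ is $-av_1(x')v_1(y')-b(v_1(x')+v_1(y'))$. As $|h|^{-5-2s}$ is not integrable, it tends to $0$ in $L^2_{\rm loc}(\omega)$ along some sequence $h\to0$. Thus $av_1^2+2bv_1=0$ almost everywhere. This has two consequences: the coefficient of $1$ is exactly $N$, and the function $k=av_1+b$ satisfies $k^2=b^2$. The coefficient of $t$ is $-w_1(x')\cdot h-k(x')\Delta v$, and that of $\tau$ is obtained by exchanging $x'$ and $y'$. Therefore
$$
\liminf_{\e\to0}\frac{E_\e(u_\e)}{\e^2\mu^2}\ge\int_\omega\int_\omega\frac{N^2+\frac16\big(w_1(x')\cdot h+k(x')\Delta v\big)^2}{|h|^{5+2s}}\,dx'dy'.
$$
If $b=0$ we are done. If $b>0$, the second term is $\frac{b^2}6(\Delta v-p(x')\cdot h)^2$, with $p=-w_1/k\in L^2$. Write $h=\lambda n'$ with $n'\in S^1$. Since $\lambda^{-2-2s}$ is not integrable at $0$, along some sequence $\lambda\to0$ we have $\Delta v/\lambda\to p\cdot n'$ in $L^2_{\rm loc}(\omega\times S^1)$. So $\nabla v=p$, and the right-hand side is $\mathcal N_{a,b}(w,v)$.

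\smallskip
{\bf Step 3.} {\em Lower bound in general.}
Let $u_\e\to(w,v)$ with bounded scaled energy. Let $T_\e$ be the rigid motions of Step 1, with $T_\e\circ u_\e\to(\hat w,\hat v)$. The function $(|\Delta\bar u_\e|^2-|h|^2)/(2\mu)$ converges weakly in $L^1$ to $N$, and is not changed by $T_\e$. So the two pairs have the same $N$. Writing $u_\e=T_\e^{-1}\circ(T_\e\circ u_\e)$ and using $\mu\ll\delta$, we see that $v-c\hat v$ is affine for some $c\in[-1,1]$. Hence $\mathcal N_{a,b}(w,v)\le\mathcal N_{a,b}(\hat w,\hat v)$, and Step 2 applies.

\smallskip
{\bf Step 4.} {\em Upper bound.}
By Lemma \ref{domain} we may assume that $w$ and $v$ are smooth up to the boundary. For $u_\e=(x'+\mu w-\delta x_3\nabla v,\ x_3+\delta v)$ we have
\begin{align*}
D_{u_\e}={}&\mu\,\Delta w\cdot h+\frac{\delta^2}2|\Delta v|^2+\e\delta\Big(\tau\big(\Delta v-\nabla v(y')\cdot h\big)-t\big(\Delta v-\nabla v(x')\cdot h\big)\Big)\\
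&+\frac12\big|\Delta(\mu w-\delta x_3\nabla v)\big|^2 .
\end{align*}
The last term is at most $C\min\{\delta^2|z|^2,\mu^2\}$. Hence $|e_{u_\e}|\le C\mu$. As $|h|^{-1-2s}$ is integrable, we may pass to the limit by dominated convergence. Integrating in $t$ and $\tau$ we obtain $\mathcal N_{a,b}(w,v)$.
\end{proof}

\section{Concluding remarks}
For the energies \eqref{E}, the resistance to bending is not found by letting first $r\to0$ and then $\e\to0$. The horizon has to be large enough to prevent folds, and small enough that chords and arcs cannot be told apart. Between these two thresholds Kirchhoff's theory holds, although the energy is invariant under reflections. The moduli depend on the ratio $r/\e$. For $s\le1/2$, by \eqref{explicit}, the Poisson ratio is $1/4$ when $r\ll\e$ and $1/3$ when $r\gg\e$, and the classical factor $1/12$ between bending and stretching moduli becomes $1/24$.

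Some regimes are not covered. When $r\simeq\e^2$ or $r\simeq r_\e^*$ we have shown that the limit is not a Kirchhoff functional, but we have not identified it. For $s\ge1/2$ without cut-off, we have not treated energies larger than $\e^6\Lambda_\e^2$, the order at which the nonlocal term appears in Theorem \ref{vK}. Finally, the necessity of $r\gg\e^2$ uses the fact that $\Phi$ stays bounded under compression, and we make no claim about it for potentials that blow up at $e=-1$.

\section{Appendix}

\begin{proof}[Proof of Proposition {\rm\ref{propQ}}]
The number $Q(A,B)$ is the squared distance in $L^2(P)$ of the function $Mn'\cdot n'$ from a linear subspace, so $Q$ is a quadratic form. The change of variables $(t,\tau)\mapsto(-t,-\tau)$, with $\phi(t)$ replaced by $-\phi(-t)$, shows that $Q(A,B)=Q(A,-B)$. So there are no mixed terms.

The orthogonal projection onto the closure of the subspace is linear. Approximating it on a basis, for every $\alpha>0$ we find a linear map $(A,B)\mapsto\phi_{A,B}\in C^\infty(\overline I)$ with
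$$
J(A,B,\phi_{A,B})\le Q(A,B)+\alpha(|A|^2+|B|^2).
$$
Applying this map to smooth approximations of the fields $A$ and $B$ gives \eqref{infJ}.

In case (b), fix $t$ and $\tau$ with $0<|\tau-t|<\ell$. The function $M\xi\cdot\xi$ is constant on a disc only if $M=0$. So the integral with respect to $\xi$ in $J$ is at least $c(t,\tau)|M|^2$, with $c(t,\tau)>0$ independent of $\phi$. Hence $Q$ is positive definite. In the other cases this follows from \eqref{explicit}, which we now prove.

Let $\ell=\infty$ and $s>1/2$. The substitution $\xi=|\tau-t|\zeta$ shows that $(t,\tau)$, $n'/|n'|$ and $n_3^2$ are independent. The first has density proportional to $|\tau-t|^{1-2s}$, the second is uniform on $S^1$, and the third has density $(s-\frac12)\lambda^{s-3/2}$ on $(0,1)$. The means of $Mn'\cdot n'$ and of its square over $S^1$ are $\frac12\tr M$ and $\frac18(2|M|^2+(\tr M)^2)$. Hence, for fixed $M$ and $k\in\R$, the mean of $(Mn'\cdot n'+kn_3^2)^2$ is
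$$
\frac{2|M|^2+(\tr M)^2+2(2\hat s-1)k\tr M+(2\hat s-1)(2\hat s+1)k^2}{(2\hat s+1)(2\hat s+3)},
$$
with $\hat s=s$. For $\hat s=1$ and $\hat s=1/2$ this expression is the mean over $S^2$ and over the equator, so it also covers cases (a) and (c). Its minimum is $q_{\hat s}(M)$, attained at $k=-\tr M/(2\hat s+1)$. This value is achieved for all $t$ and $\tau$ at once by
$$
\phi(t)=-\frac1{2\hat s+1}\Big(t\tr A+\frac{t^2}2\tr B\Big).
$$
It remains to compute the mean of $(\frac{t+\tau}2)^2$. It is $1/12$ in case (a) and $1/24$ in case (c). In the remaining case it is
$$
\frac1{12}\,\frac{\int_0^1\lambda^{1-2s}(1-\lambda)^3d\lambda}{\int_0^1\lambda^{1-2s}(1-\lambda)\,d\lambda}=\frac1{2(4-2s)(5-2s)},
$$
and \eqref{explicit} follows.
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{domain}}]
Since $2+4s'=5+2s$, the integral $\iint|\Delta v|^4|h|^{-5-2s}$ is the fourth power of the seminorm of $W^{s',4}$. Moreover, $H^{s+\frac32}\subset W^{1,4}\subset W^{s',4}$. For $v\in H^{s+\frac32}$, extended to $\R^2$, the formula
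$$
\Delta v-\nabla v(x')\cdot h=\int_0^1\big(\nabla v(x'+\lambda h)-\nabla v(x')\big)\cdot h\,d\lambda
$$
bounds the second term of \eqref{Nab} by $C\|v\|^2_{H^{s+3/2}}$. So $\mathcal N_{a,b}$ is finite and continuous on the spaces in the statement.

Conversely, let $\mathcal N_{a,b}(w,v)<\infty$. It suffices to prove the claim on $v$, since that on $w$ then follows from (R3). If $b>0$, we add to $\Delta v-\nabla v(x')\cdot h$ the same expression with $x'$ and $y'$ exchanged. The sum is $\Delta\nabla v\cdot h$, so $\nabla v\in H^{s+\frac12}$ by (R3).

Let $b=0$, so that $a=1$. For $x\in\omega$ and $j\ge0$, let $U$ be the intersection of $\omega$ with the disc of centre $x$ and radius $2^{-j}$. Let $\Pi$ be the orthogonal projection of $L^2(U)$ onto affine functions; its kernel is bounded by $C/|U|$. For almost every $y\in U$, we apply the functional $f\mapsto f(y)-\Pi f(y)$ to both variables of $N$. All the terms of $N$ are affine in one of the two variables, except $-v\otimes v$. As $N(y,y)=0$, we obtain
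$$
|v(y)-\Pi v(y)|^2\le C\fint_U|N(y,\cdot)|+C\fint_U\fint_U|N| .
$$
In particular $v\in L^4(\omega)$. Let $o_j(x)=(\fint_U|v-\Pi v|^4)^{1/4}$ and $p_j(x)=\nabla\Pi v$. Squaring and integrating, we get
$$
\sum_j2^{4s'j}\|o_j\|_4^4\le C\,\mathcal N_{1,0}(w,v).
$$
We have $|p_0|\le C\|v\|_2$ and $|p_{j+1}-p_j|\le C2^jo_j$. Since $s'<1$, Young's inequality for sequences gives $\sum_j2^{4(s'-1)j}\|p_j\|_4^4<\infty$. Finally,
$$
2^{2j}\iint_{\{|h|<2^{-j-1}\}}|\Delta v|^4dx'dy'\le C\int_\omega\fint_U\fint_U|\Delta v|^4\,dx\le C\big(\|o_j\|_4^4+2^{-4j}\|p_j\|_4^4\big).
$$
Multiplying by $2^{4s'j}$ and summing over $j$ we conclude that $v\in W^{s',4}(\omega)$.
\end{proof}

\end{document}
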